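\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\dP}{\,\mathrm{d}\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Local orthonormal systems: a short proof of unconditionality]
{Local orthonormal systems:\\ A short proof of unconditionality in $L^p$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a filtration in which one atom is split in two at each step, and a
finite-dimensional space $S$ of bounded functions whose norms are uniformly
comparable on the atoms. J.~Gulgowski, A.~Kamont and M.~Passenbrunner proved
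that the local orthonormal systems generated by these data are unconditional
and democratic in $L^p$ for $1<p<\infty$.

We give a short proof of both results. Unconditionality comes from one
telescoping sum, weighted by the quotient of two maximal functions. No stopping
time, decomposition or interpolation is needed, and the only martingale theorem
used is Doob's maximal inequality. The resulting constant is explicit and has
the optimal order in $p$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a probability space $(\Omega,\mathscr F,\mathbb P)$ with a filtration
$(\mathscr F_n)_{n\geq0}$ and conditional expectations $\E_n$. By a theorem of
D.~Burkholder \cite{Bu66}, the differences $(\E_n-\E_{n-1})f$ are unconditional
in $L^p$ for $1<p<\infty$. J.~Gulgowski, A.~Kamont and M.~Passenbrunner
\cite{GKP} proved an analogue in which the constants on each atom are replaced
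by a finite-dimensional space of functions. This note gives a short proof of
their theorem. We first recall its setting.

Scalars may be real or complex. We write $|A|=\mathbb P(A)$ and
$\langle f,g\rangle=\E(f\bar g)$, and $\|f\|_A$ is the norm of $f$ in
$L^\infty(A)$. The filtration is assumed to be \emph{binary}:
\begin{enumerate}
\item $\mathscr F_0$ is trivial;
\item for $n\geq1$, one passes from $\mathscr F_{n-1}$ to $\mathscr F_n$ by
cutting a single atom $A_n$ into two atoms $A_n'$, $A_n''$, labelled so that
$0<|A_n'|\leq|A_n''|$.
\end{enumerate}
It is convenient to put $\mathscr F_{-1}=\mathscr F_0$ and $A_0=A_0'=\Omega$.
Fix a space $S\subset L^\infty$ of finite dimension $k$, and suppose that there
are $c_1,c_2\in(0,1]$ such that
\begin{equation}\label{eq:hyp}
  \big|\{\omega\in A:|v(\omega)|\geq c_1\|v\|_A\}\big|\geq c_2|A|
\end{equation}
for all $v\in S$ and all atoms $A$ of all $\mathscr F_n$. Polynomials of bounded
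degree on convex atoms in $\mathbb R^d$ are a typical example; see
\cite[Section~2]{GKP}. Throughout, $\gamma:=c_1^2c_2\leq1$.

Let $S_n$ consist of the functions that agree with some member of $S$ on each
atom of $\mathscr F_n$, and let $S_{-1}=\{0\}$. We write $P_n$ for the
orthogonal projection onto $S_n$, and $Q_n=P_n-P_{n-1}$ for the one onto
$W_n=S_n\ominus S_{n-1}$. Note that $\dim W_n\leq k$. Refine the chain $(S_n)$
in an arbitrary way to a chain $\{0\}=V_0\subset V_1\subset\cdots$ with
$\dim V_m=m$, and choose $\psi_m\in V_m\ominus V_{m-1}$ with $\|\psi_m\|_2=1$.
If $I_n=\{m:\psi_m\in W_n\}$, then $(\psi_m)_{m\in I_n}$ is an orthonormal
basis of $W_n$. Since the $\psi_m$ are bounded, all these projections are
defined on $L^1$. The difference of the projections of $f$ onto $V_m$ and
$V_{m-1}$ is
\[
  df_m=\langle f,\psi_m\rangle\psi_m .
\]
The main result of \cite{GKP} is the following, stated here with an explicit
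constant. As usual, $p'=p/(p-1)$.

\begin{thm}\label{thm:uncond}
Let $(\mathscr F_n)$ be binary and let $S$ satisfy \eqref{eq:hyp}. For
$1<p<\infty$, $f\in L^p$, every $N$ and all scalars $|\theta_m|\leq1$,
\[
  \Big\|\sum_{m\leq N}\theta_m\,df_m\Big\|_p\leq 8\gamma^{-3}\,pp'\,\|f\|_p .
\]
\end{thm}

The order in $p$ cannot be improved, since the best constant for the Haar
system is $\max(p,p')-1$ \cite{Bu84}. We obtain Theorem~\ref{thm:uncond} from an
inequality in which $p$ does not appear. Put
\[
  M_nf=\max_{0\leq j\leq n}\E_j|f|,\qquad M_{-1}f=M_0f,\qquad Mf=\sup_nM_nf .
\]

\begin{thm}\label{thm:bilinear}
Under the same assumptions, all $f,g\in L^1$ satisfy
\[
  \sum_{n\geq0}\|Q_nf\|_2\,\|Q_ng\|_2\leq 8\gamma^{-3}\,\E(Mf\cdot Mg).
\]
\end{thm}

Apart from H\"older's inequality and duality, the only result that our proofs
quote is Doob's inequality (see e.g.\ \cite{Pi}):
\begin{equation}\label{eq:doob}
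  \|Mf\|_p\leq p'\|f\|_p,\qquad 1<p<\infty .
\end{equation}

The proof in \cite{GKP} runs as follows. The projections onto all the spaces
$V_m$ are estimated pointwise, a decomposition of Gundy type is built from two
stopping times, a maximal inequality of weak type $(1,1)$ is deduced, and the
Marcinkiewicz theorem is applied. We bypass these steps; in particular, we
neither use nor reprove the weak type inequality. Related systems have been
treated by other methods. For orthogonal splines see \cite{GK,Pa}. For Haar
systems of non-doubling measures, L.~D.~L\'opez-S\'anchez, J.~M.~Martell and
J.~Parcet \cite{LMP} use a Calder\'on--Zygmund decomposition. For Alpert
wavelets of doubling measures, E.~Sawyer and B.~Wick \cite{SW} adapt
Burkholder's proof.

The closest precursor of our argument is the weighted Davis inequality of
D.~Wollgast and P.~Zorin-Kranich \cite[Theorem~1.1]{WZ}. Lemma~\ref{lem:tele}
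below is the analogue of their inequality for the projections $P_n$, with the
same constant. The quantity that we telescope is essentially their Bellman
function, which goes back to Burkholder \cite{Bu02}. Dividing squared
differences by a maximal function is an idea of A.~Garsia \cite{Ga}; see also
the pathwise proofs of M.~Beiglb\"ock and P.~Siorpaes \cite{BS}. We add three
observations. The inequality needs only orthogonality, so it holds although
$(P_nf)$ is not a martingale. It follows from a short identity. Finally, when
used with two reciprocal weights, it controls the products
$\|Q_nf\|_2\|Q_ng\|_2$, so that the intermediate spaces $V_m$ need no separate
treatment.

Our local estimates also give the second theorem of \cite{GKP}, without square
functions or Stein's inequality. Let $\psi_m^p=\psi_m/\|\psi_m\|_p$.

\begin{thm}\label{thm:demo}
For $1<p<\infty$ there is $C=C(p,\gamma,k)$ such that every finite index set
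$\Lambda$ satisfies
\[
  C^{-1}(\card\Lambda)^{1/p}\leq\Big\|\sum_{m\in\Lambda}\psi_m^p\Big\|_p
  \leq C(\card\Lambda)^{1/p}.
\]
\end{thm}

S.~Konyagin and V.~Temlyakov \cite{KT} showed that a normalized basis is greedy
if and only if it is unconditional and democratic. Hence, as noted in
\cite{GKP}, $(\psi_m^p)$ is a greedy basis of its closed span in $L^p$.

Section~\ref{sec:local} contains two local estimates and Section~\ref{sec:tele}
the telescoping sum. They are combined in Section~\ref{sec:uncond} to prove
Theorems~\ref{thm:bilinear} and~\ref{thm:uncond}. Theorem~\ref{thm:demo} is
proved in Section~\ref{sec:demo}.

\section{Local bounds for $P_n$ and $W_n$}\label{sec:local}
Hypothesis \eqref{eq:hyp} is used only through its immediate consequence
\begin{equation}\label{eq:L2}
  \gamma\,|A|\,\|v\|_A^2\leq\int_A|v|^2\dP,\qquad v\in S,\quad A\text{ an atom}.
\end{equation}
Note also that $S_n$ is stable under multiplication by $\mathscr F_n$-measurable
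functions. The two lemmas below are weaker forms of Theorem~4.4 and Lemma~4.3 of
\cite{GKP}. The test function in the second proof is the one used there.

\begin{lem}\label{lem:P}
For $f\in L^1$ and $n\geq0$ we have $|P_nf|\leq\gamma^{-1}\E_n|f|$.
\end{lem}
\begin{proof}
Let $A$ be an atom of $\mathscr F_n$ and $v=\one_AP_nf$. Since $v\in S_n$, we
have $\langle f-P_nf,v\rangle=0$. By \eqref{eq:L2},
\[
  \gamma|A|\,\|v\|_A^2\leq\int_A|v|^2\dP=\langle f,v\rangle
  \leq\|v\|_A\int_A|f|\dP. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:W}
Every $h\in W_n$ vanishes outside $A_n$. If $|A_n'|<\frac\gamma2|A_n|$, then
moreover
\[
  \|h\|_2^2\leq2\int_{A_n'}|h|^2\dP .
\]
\end{lem}
\begin{proof}
There is nothing to prove for $n=0$, so let $n\geq1$. The function
$h\one_{\Omega\setminus A_n}$ lies in $S_{n-1}$. It is therefore orthogonal to
$h$, and hence zero.

Suppose that $|A_n'|<\frac\gamma2|A_n|$, and take $v\in S$ with $v=h$ on
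$A_n''$. By \eqref{eq:L2},
\[
  \int_{A_n'}|v|^2\dP\leq|A_n'|\,\|v\|_{A_n}^2\leq\frac12\int_{A_n}|v|^2\dP,
  \qquad\text{so}\qquad
  \int_{A_n'}|v|^2\dP\leq\int_{A_n''}|h|^2\dP .
\]
Since $h$ is orthogonal to $v\one_{A_n}\in S_{n-1}$, we get
\[
  \int_{A_n''}|h|^2\dP=-\int_{A_n'}h\bar v\dP
  \leq\Big(\int_{A_n'}|h|^2\dP\Big)^{1/2}\Big(\int_{A_n''}|h|^2\dP\Big)^{1/2}.
\]
Thus $\int_{A_n''}|h|^2\dP\leq\int_{A_n'}|h|^2\dP$, which is the assertion.
\end{proof}

\section{A weighted bound for the differences $Q_nf$}\label{sec:tele}

\begin{lem}\label{lem:tele}
Let $f\in L^1$. Let $(x_n)_{n\geq-1}$ and $(y_n)_{n\geq-1}$ be nondecreasing
adapted sequences of strictly positive functions, with $|P_nf|\leq x_n$ for all
$n$. Then, for every $N\geq0$,
\[
  \sum_{n=0}^N\E\Big(\frac{y_n}{x_n}\,|Q_nf|^2\Big)\leq4\,\E(x_Ny_N).
\]
\end{lem}
\begin{proof}
Put $F_n=P_nf$ and $u_n=y_n/x_n$. The function $u_{n-1}F_{n-1}$ lies in
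$S_{n-1}$, so it is orthogonal to $Q_nf=F_n-F_{n-1}$. Therefore
\[
  \E(u_{n-1}|F_n|^2)=\E(u_{n-1}|F_{n-1}|^2)+\E(u_{n-1}|Q_nf|^2),
\]
which we rewrite as
\begin{equation}\label{eq:identity}
\begin{aligned}
  \E(u_n|Q_nf|^2)={}&\E(u_n|F_n|^2)-\E(u_{n-1}|F_{n-1}|^2)\\
  &+\E\big[(u_n-u_{n-1})(|Q_nf|^2-|F_n|^2)\big].
\end{aligned}
\end{equation}
The difference $|Q_nf|^2-|F_n|^2=|F_{n-1}|^2-2\operatorname{Re}(F_n\overline{F_{n-1}})$
has modulus at most $3x_{n-1}x_n$. Moreover,
\[
  |u_n-u_{n-1}|\,x_{n-1}x_n=|x_{n-1}y_n-x_ny_{n-1}|\leq x_ny_n-x_{n-1}y_{n-1},
\]
because $x_{n-1}y_n$ and $x_ny_{n-1}$ both lie between $x_{n-1}y_{n-1}$ and
$x_ny_n$. So the last term of \eqref{eq:identity} is at most
$3\,\E(x_ny_n-x_{n-1}y_{n-1})$. Summing over $n$ and using $F_{-1}=0$, we obtain
\[
  \sum_{n=0}^N\E(u_n|Q_nf|^2)\leq\E(u_N|F_N|^2)+3\,\E(x_Ny_N)\leq4\,\E(x_Ny_N).
  \qedhere
\]
\end{proof}

\section{Unconditionality in $L^p$}\label{sec:uncond}
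The average of $|f|$ over a set $B\subset A_n$ is at most $|A_n|/|B|$ times its
average over $A_n$. Hence, for $n\geq1$ and $B\in\{A_n',A_n''\}$,
\begin{equation}\label{eq:growth}
  M_{n-1}f\leq M_nf\leq\frac{|A_n|}{|B|}\,M_{n-1}f\qquad\text{on }B .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
We may assume $f,g\neq0$. Then $x_n=M_nf$ and $y_n=M_ng$ are strictly positive.
Put $u_n=y_n/x_n$. We claim that, for every $n\geq0$,
\begin{equation}\label{eq:claim}
  \gamma\,\|Q_nf\|_2\|Q_ng\|_2\leq\E\big(u_n|Q_nf|^2+u_n^{-1}|Q_ng|^2\big).
\end{equation}
It suffices to bound the right-hand side from below by
$\frac\gamma2\big(t\|Q_nf\|_2^2+t^{-1}\|Q_ng\|_2^2\big)$ for some number $t>0$.

\textsc{Case 1:} $|A_n'|<\frac\gamma2|A_n|$. Let $t$ be the constant value of
$u_n$ on $A_n'$. Integrate over $A_n'$ only, and apply Lemma~\ref{lem:W} to
$Q_nf$ and $Q_ng$. This gives the bound, even with $\frac12$ in place of
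$\frac\gamma2$.

\textsc{Case 2:} $|A_n'|\geq\frac\gamma2|A_n|$. Let $t$ be the constant value of
$u_{n-1}$ on $A_n$. By \eqref{eq:growth}, both $x_n/x_{n-1}$ and $y_n/y_{n-1}$
lie in $[1,2/\gamma]$ on $A_n$; for $n=0$ they equal $1$. Thus
$u_n\geq\frac\gamma2t$ and $u_n^{-1}\geq\frac\gamma2t^{-1}$ on $A_n$. The bound
follows, since $Q_nf$ and $Q_ng$ vanish outside $A_n$.

This proves \eqref{eq:claim}. By Lemma~\ref{lem:P}, $|P_n(\gamma f)|\leq x_n$
and $|P_n(\gamma g)|\leq y_n$. So Lemma~\ref{lem:tele} applies to $\gamma f$
and, with $x_n$ and $y_n$ interchanged, to $\gamma g$. Summing \eqref{eq:claim}
gives
\[
  \gamma\sum_{n=0}^N\|Q_nf\|_2\|Q_ng\|_2\leq8\gamma^{-2}\,\E(x_Ny_N)
  \leq8\gamma^{-2}\,\E(Mf\cdot Mg)
\]
for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $g\in L^{p'}$. We apply the Cauchy--Schwarz inequality on each $I_n$, then
Theorem~\ref{thm:bilinear}, and finally H\"older's inequality and
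\eqref{eq:doob}:
\begin{align*}
  \Big|\Big\langle\sum_{m\leq N}\theta_m\,df_m,\,g\Big\rangle\Big|
  &\leq\sum_n\sum_{m\in I_n}|\langle f,\psi_m\rangle|\,|\langle g,\psi_m\rangle|
  \leq\sum_n\|Q_nf\|_2\|Q_ng\|_2\\
  &\leq8\gamma^{-3}\|Mf\|_p\|Mg\|_{p'}
  \leq8\gamma^{-3}pp'\,\|f\|_p\|g\|_{p'} .
\end{align*}
Now take the supremum over $\|g\|_{p'}\leq1$.
\end{proof}

\begin{rem}
(a) It follows that $\sum_mdf_m$ converges unconditionally in $L^p$ for every
$f\in L^p$. For bounded $f$, the series converges unconditionally in $L^2$, and
its finite subsums are uniformly bounded in each $L^r$, $r<\infty$. H\"older's
inequality then gives unconditional convergence in $L^p$. The general case
follows by density and Theorem~\ref{thm:uncond}.

(b) Lemmas~\ref{lem:P} and~\ref{lem:tele} do not use that the filtration is
binary. Replacing \eqref{eq:claim} by the pointwise inequality
$2|Q_nf||Q_ng|\leq u_n|Q_nf|^2+u_n^{-1}|Q_ng|^2$, we obtain
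\[
  \Big\|\sum_{n\leq N}\pm Q_nf\Big\|_p\leq4\gamma^{-2}pp'\,\|f\|_p
\]
for every filtration of finite partitions satisfying \eqref{eq:hyp}. For the
individual differences $df_m$, such an extension is false
\cite[Section~9]{GKP}.
\end{rem}

\section{Democracy in $L^p$}\label{sec:demo}
In this section, constants implied by $\lesssim$ and $\simeq$ depend only on
$p$, $\gamma$ and $k$. For $m\in I_n$ we put $B_m=A_n'$.

\begin{lem}\label{lem:coeff}
For $g\in L^1$ and every $m$, we have
$|\langle g,\psi_m\rangle|\lesssim|B_m|^{1/2}Mg$ on $B_m$.
\end{lem}
\begin{proof}
Let $m\in I_n$. Every $h\in W_n$ satisfies
$\|h\|_2^2\leq2\gamma^{-1}|A_n'|\,\|h\|_{A_n}^2$. This follows from the second
part of Lemma~\ref{lem:W} if $|A_n'|<\frac\gamma2|A_n|$, and from the first part
otherwise. Together with Lemma~\ref{lem:P}, it gives
\[
  |\langle g,\psi_m\rangle|\leq\|Q_ng\|_2\lesssim|A_n'|^{1/2}\|M_ng\|_{A_n}.
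\]
For $n\geq1$, \eqref{eq:growth} shows that $M_ng\leq2M_{n-1}g$ on $A_n''$, and
$M_{n-1}g$ is constant on $A_n$. Hence $\|M_ng\|_{A_n}\leq2M_ng\leq2Mg$ on
$A_n'$. For $n=0$ this is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:demo}]
Put $\varphi_m^p=|B_m|^{1/2-1/p}\psi_m$. We first show that
\begin{equation}\label{eq:upper}
  \Big\|\sum_{m\in\Lambda}a_m\varphi_m^p\Big\|_p\lesssim(\card\Lambda)^{1/p}
  \qquad\text{whenever }|a_m|\leq1 .
\end{equation}
Let $G=\sum_{m\in\Lambda}|B_m|^{-1/p}\one_{B_m}$. By Lemma~\ref{lem:coeff} and
\eqref{eq:doob}, for $g\in L^{p'}$,
\[
  \sum_{m\in\Lambda}|\langle g,\varphi_m^p\rangle|\lesssim\E(G\cdot Mg)
  \lesssim\|G\|_p\|g\|_{p'} .
\]
We estimate $G$ by the geometric series argument of \cite[Theorem~7.2]{GKP}.
If $n<l$ and $A_l'$ meets $A_n'$, then $A_l\subset A_n'$, and so
$|A_l'|\leq|A_n'|/2$. Since $\card I_n\leq k$, the sum defining $G$ is at each
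point at most $k(1-2^{-1/p})^{-1}$ times its largest term. Therefore
$G^p\lesssim\sum_{m\in\Lambda}|B_m|^{-1}\one_{B_m}$ and
$\|G\|_p^p\lesssim\card\Lambda$. This proves \eqref{eq:upper}.

The systems $(\varphi_m^p)$ and $(\varphi_m^{p'})$ are biorthogonal, so
$1\leq\|\varphi_m^p\|_p\|\varphi_m^{p'}\|_{p'}$. Both factors are $\lesssim1$ by
\eqref{eq:upper} for $p$ and $p'$. Thus $\psi_m^p=b_m\varphi_m^p$ with positive
numbers $b_m\simeq1$, and the upper estimate of the theorem follows from
\eqref{eq:upper}. The lower estimate follows from \eqref{eq:upper} for $p'$:
\[
  \card\Lambda\lesssim\sum_{m\in\Lambda}b_m
  =\Big\langle\sum_{m\in\Lambda}\psi_m^p,\sum_{m\in\Lambda}\varphi_m^{p'}\Big\rangle
  \lesssim\Big\|\sum_{m\in\Lambda}\psi_m^p\Big\|_p(\card\Lambda)^{1/p'}.
  \qedhere
\]
\end{proof}

\end{document}
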